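\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\op}{\operatorname}
\newcommand{\pmt}[1]{{\begin{pmatrix} #1 \end{pmatrix}}}

\title{Homogeneous graphs with $C^1$-umbilics of high index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<a\le 2$, the graph of $r^a(\cos^3 m\theta-3\cos m\theta)$
is shown to have a $C^1$-umbilic of index $1+m/2$.
This reduces the theorem of Ando, Fujiyama and Umehara
to checking the signs of two explicit expressions.
\end{abstract}
\maketitle

\section{Introduction}

When one travels once anti-clockwise around an isolated umbilic of a
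surface in $\R^3$, each principal direction turns through a multiple
of $\pi$. This angle divided by $2\pi$ is the {\it index} of the
umbilic. The statement that the index never exceeds $1$ is known as
{\it Loewner's conjecture}. It implies {\it Carath\'eodory's
conjecture} that a closed convex surface has two or more umbilics.
The study of the real-analytic case goes back to Hamburger \cite{H}.
In low regularity, Bates \cite{B} and Ghomi--Howard \cite{GH}
inverted umbilic-free entire graphs, and obtained closed surfaces with
one exceptional point, where they are differentiable but not $C^1$.

Let $f$ be a $C^1$-function near the origin $o$ of $\R^2$ which is
smooth away from $o$. Following Ando--Fujiyama--Umehara \cite{AFU},
we say that its graph has a {\it $C^1$-umbilic} at $o$ if $f$ fails
to be $C^2$ at $o$ and the graph has no umbilics over some punctured
neighborhood of $o$. The index of such a point is defined as above.
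The main theorem of \cite{AFU} states that, for every positive integer
$m$, a $C^1$-umbilic of index $1+m/2$ occurs on the graph of a
$C^1$-function on the unit disk which is real-analytic away from $o$.

Two proofs are given in \cite{AFU}. Write $x=r\cos\theta$ and
$y=r\sin\theta$, and let $c>0$ be small. The first proof inverts the
graph of $1+\tanh(r^c\cos m\theta)$. The second applies Ribaucour's
parametrization to $r^2\tanh(r^{-c}\cos m\theta)$. In each of them, an
index is found from the asymptotics of the derivatives, and one must
also show that the transformed surface is a $C^1$-graph.
Recently, Alp\"oge announced $C^\infty$-counterexamples to both
conjectures, crediting J.-P.~Smith (see the account in \cite{AU}),
and Ando--Umehara \cite{AU} simplified them. These examples also
realize every index $1+m/2$, and are much more regular than those of
\cite{AFU} or of this paper. The construction in \cite{AU} composes a
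doubly periodic function with $(x+iy)^{-m/2}$, multiplies it by a
flat factor, estimates the resulting errors, and passes to a surface
by means of a support function.

We show that the theorem of \cite{AFU} needs neither a transformation
of the surface nor an asymptotic analysis, because a homogeneous
function suffices.

\begin{theorem}\label{thm:main}
Let $m$ be a positive integer, and let $1<a\le 2$. Then
\begin{equation}\label{eq:f}
f:=r^a(\cos^3 m\theta-3\cos m\theta),\qquad f(o):=0,
\end{equation}
is a $C^1$-function on $\R^2$ such that
\begin{enumerate}
\item[{\rm (1)}] on $\R^2\setminus\{o\}$, the function $f$ is
real-analytic and its graph has no umbilics,
\item[{\rm (2)}] the graph of $f$ has a $C^1$-umbilic of index
$1+m/2$ at $o$.
\end{enumerate}
\end{theorem}

Restricting $f$ to the unit disk gives \cite[Theorem 1.1]{AFU}.
For $a=2$, the gradient of $f$ is even Lipschitz continuous.
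The same functions also yield \cite[Corollary 1.2]{AFU}:

\begin{corollary}\label{cor:main}
If $1<a<2$, then the Hessian matrix of $f$ has distinct eigenvalues on
$\R^2\setminus\{o\}$, and its eigen-flows have index $1+m/2$ at $o$.
\end{corollary}

Our way of counting the index is not new. Ando \cite{A1,A2} studied
graphs of homogeneous polynomials by locating the rays on which the
radial direction is principal. In \cite[Sections 4--6]{AFU}, the index
is read off from two ``identifiers'', the first of which vanishes only
where $\sin m\theta=0$, so that the second is needed only there.
Proposition \ref{prop:index} below is a version of that argument, and
we prove it in full. What we add is the choice \eqref{eq:f}.
Homogeneity makes the first identifier a positive multiple of
$f_\theta$, and
\begin{equation}\label{eq:key}
\frac{d}{d\theta}(\cos^3 m\theta-3\cos m\theta)=3m\sin^3 m\theta
\end{equation}
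has only multiple zeros. At these zeros, the second identifier is
therefore that of a surface of revolution.

\section{The regularity of the function}

On $\R^2\setminus\{o\}$, we use the frame
$$
e_1:=(\cos\theta,\sin\theta),\qquad e_2:=(-\sin\theta,\cos\theta).
$$
By \eqref{eq:key}, the gradient of the function \eqref{eq:f} is
$\nabla f=pe_1+qe_2$, where
\begin{equation}\label{eq:pq}
p:=f_r=ar^{a-1}(\cos^3 m\theta-3\cos m\theta),\qquad
q:=\frac{f_\theta}{r}=3mr^{a-1}\sin^3 m\theta.
\end{equation}
In particular,
\begin{equation}\label{eq:rays}
q=q_\theta=0,\quad p=-2ar^{a-1}\cos m\theta\ne 0
\qquad\text{if }\sin m\theta=0.
\end{equation}
Since $(e_1)_\theta=e_2$, $(e_2)_\theta=-e_1$ and $p_\theta=aq$,
we have
$$
r(\nabla f)_r=(a-1)(pe_1+qe_2),\qquad
(\nabla f)_\theta=(a-1)qe_1+(p+q_\theta)e_2.
$$
So the Hessian of $f$ is represented in the frame $(e_1,e_2)$ by
\begin{equation}\label{eq:H}
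H_f=\frac1r\pmt{(a-1)p & (a-1)q\\ (a-1)q & p+q_\theta}.
\end{equation}

\begin{proposition}\label{prop:reg}
The function $f$ is real-analytic on $\R^2\setminus\{o\}$ and $C^1$ on
$\R^2$, but it is not $C^2$ at $o$. If $a=2$, then $\nabla f$ is
Lipschitz continuous.
\end{proposition}

\begin{proof}
Both $r$ and $\cos m\theta=r^{-m}\op{Re}\,(x+iy)^m$ are real-analytic
away from $o$, and hence so is $f$. Since $a>1$, both $f/r$ and
$\nabla f$ tend to zero at $o$. Thus $f$ is $C^1$.
By \eqref{eq:rays} and \eqref{eq:H}, the trace $f_{xx}+f_{yy}$ of
$H_f$ equals $-2a^2r^{a-2}$ on the ray $\theta=0$ and $2a^2r^{a-2}$
on the ray $\theta=\pi/m$. As $a\le2$, it has no limit at $o$, so $f$
is not $C^2$ there. If $a=2$, then $H_f$ depends only on $\theta$ and
is bounded, which gives the last assertion.
\end{proof}

\section{A complex identifier for umbilics}

Let $I$ be a Riemannian metric and $H$ a symmetric bilinear form, both
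smooth on $\R^2\setminus\{o\}$, and write
$$
I=\pmt{E&F\\ F&G},\qquad H=\pmt{L&M\\ M&N}
$$
in the frame $(e_1,e_2)$. The vector fields
\begin{equation}\label{eq:v}
v_1:=\frac{e_1}{\sqrt E},\qquad
v_2:=\frac{Ee_2-Fe_1}{\sqrt{E(EG-F^2)}}
\end{equation}
are orthonormal with respect to $I$. We call
$$
w:=H(v_1,v_1)-H(v_2,v_2)+2iH(v_1,v_2)
$$
the {\it identifier} of the pair $(I,H)$. By \eqref{eq:v},
\begin{equation}\label{eq:w}
\op{Im}w=\frac{2(EM-FL)}{E\sqrt{EG-F^2}},
\qquad\text{and}\qquad
\op{Re}w=\frac LE-\frac NG\quad\text{where }F=0.
\end{equation}

\begin{proposition}\label{prop:index}
Suppose that
\begin{enumerate}
\item[{\rm (a)}] $\op{Im}w$ has the sign of $\sin m\theta$
wherever $\sin m\theta\ne0$,
\item[{\rm (b)}] $\op{Re}w$ has the sign of $\cos m\theta$
wherever $\sin m\theta=0$.
\end{enumerate}
Then $I^{-1}H$ has distinct eigenvalues on $\R^2\setminus\{o\}$, and
its eigen-flows have index $1+m/2$ at $o$.
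\end{proposition}

\begin{proof}
For $0\le t\le1$, the function $(1-t)w+te^{im\theta}$ has no zeros:
its imaginary part is non-zero where $\sin m\theta\ne0$, and its real
part is non-zero elsewhere. So $w$ never vanishes, and along a circle
$r=\text{const}$, $0\le\theta\le2\pi$, a continuous argument $\varphi$
of $w$ increases by $2m\pi$.

For the $I$-unit vector $v=(\cos\psi)v_1+(\sin\psi)v_2$, we have
$$
2H(v,v)=H(v_1,v_1)+H(v_2,v_2)+|w|\cos(2\psi-\varphi).
$$
The eigenvalues of $I^{-1}H$ are the maximum and the minimum of
$H(v,v)$. Hence they are distinct, and the eigen-directions are given
by $\psi=\varphi/2$ and $\psi=(\varphi+\pi)/2$. In either case, $\psi$
increases by $m\pi$ along the circle.

Now replace $v_j$ by $(1-t)v_j+te_j$ ($j=1,2$) in the expression
for $v$. These two vectors are independent for $0\le t\le 1$, since by
\eqref{eq:v} their matrix in the frame $(e_1,e_2)$ is triangular with
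positive diagonal entries. This deforms the eigen-direction, through
line fields along the circle, into the direction of
$$
(\cos\psi)e_1+(\sin\psi)e_2
=\bigl(\cos(\theta+\psi),\,\sin(\theta+\psi)\bigr).
$$
The angle $\theta+\psi$ increases by $2\pi+m\pi$, so the index is
$1+m/2$.
\end{proof}

\section{Proof of the main theorem}

In the frame $(e_1,e_2)$, the graph of $f$ has the first fundamental
form
$$
I=\pmt{1+p^2&pq\\ pq&1+q^2}
$$
and the second fundamental form $H_f/\sqrt{1+p^2+q^2}$. So its shape
operator is a positive multiple of $I^{-1}H_f$. In view of
Propositions \ref{prop:reg} and \ref{prop:index}, it remains only to
check (a) and (b) for the pair $(I,H_f)$.

By \eqref{eq:H},
\begin{equation}\label{eq:a}
EM-FL=\frac{a-1}{r}\bigl((1+p^2)q-p^2q\bigr)=\frac{a-1}{r}\,q.
\end{equation}
Since $a>1$ and $q=3mr^{a-1}\sin^3m\theta$, condition (a) follows from
\eqref{eq:w}.

Next suppose that $\sin m\theta=0$. Then $q=q_\theta=0$ by
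\eqref{eq:rays}, so $F=0$ and \eqref{eq:w} gives
\begin{equation}\label{eq:b}
\op{Re}w=\frac{(a-1)p}{r(1+p^2)}-\frac pr
=-\frac pr\cdot\frac{2-a+p^2}{1+p^2}.
\end{equation}
The last fraction is positive because $a\le2$ and $p\ne0$, and $-p$
has the sign of $\cos m\theta$ by \eqref{eq:rays}. Thus (b) holds, and
Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take the Euclidean metric as $I$, and let $H:=H_f$. Then
$\op{Im}w=2(a-1)q/r$ everywhere, and $\op{Re}w=-(2-a)p/r$ where
$\sin m\theta=0$. For $1<a<2$, conditions (a) and (b) of
Proposition \ref{prop:index} follow from \eqref{eq:pq} and
\eqref{eq:rays}.
\end{proof}

\begin{example}
If $a=2$ and $m$ is even, then $f$ is a rational function of $x$
and $y$. For $m=2$, we find that the graph of
$$
f(x,y)=\frac{(x^2-y^2)^3}{(x^2+y^2)^2}-3(x^2-y^2)
$$
has a $C^1$-umbilic of index $2$ at $o$. Away from $o$, its principal
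curvatures are bounded and distinct.
\end{example}

\begin{remark}
Along each of the $2m$ rays $\sin m\theta=0$, the graph of $f$ agrees
to second order with one of the surfaces of revolution $z=\pm2r^a$.
Formula \eqref{eq:b} expresses that, for $1<a\le2$, the normal
curvature of their meridians is smaller in absolute value than that of
their parallels. If $a>2$, then $f$ is $C^2$, but $2-a+p^2$ is
negative near $o$ and the sign in (b) is reversed. On small circles,
$w$ is then homotopic to $-e^{-im\theta}$, and the index is $1-m/2$.
So the bound $a\le2$ in Theorem \ref{thm:main} cannot be relaxed, and
the functions \eqref{eq:f} do not recover the smooth counterexamples
of \cite{AU}.
\end{remark}

\end{document}
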